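\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\GC}{\mathcal{C}_1}
\newcommand{\tGC}{\tilde{\mathcal{C}}_1}
\newcommand{\TC}{\mathcal{C}_1^{(2)}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tZ}{\tilde{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Op}{O_{\mathrm{P}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
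\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Exp}{Exp}

\begin{document}

\title[Cutoff on the emerging giant component]{Cutoff on the emerging giant component\\ via exponential resistances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study random walk on $\GC$, the largest component of $\cG(n,p)$, for $p=(1+\epsilon)/n$ with $\epsilon\to0$ and $\epsilon^3n\to\infty$. In this range the mixing time from the worst starting vertex is known to have order $\epsilon^{-3}\log^2(\epsilon^3n)$. Cutoff from a typical vertex was known only for fixed $\epsilon$.

We prove that from a typical vertex the walk has total variation cutoff at time $\kappa\epsilon^{-3}\log(\epsilon^3n)$, however slowly $\epsilon^3n$ diverges. Here $\kappa=2/\fm^2$, where $\fm$ is the mean conductance of a binary tree with exponential resistances. The walk on the 2-core has cutoff at $\kappa\epsilon^{-2}\log(\epsilon^3n)$. The walk on $\GC$ reaches the typical distance from its origin at time $3\epsilon^{-3}\log(\epsilon^3n)$, and $\kappa>3$. The proof uses the reduction to an exponentially weighted kernel by which Ding, Kim, Lubetzky and Peres found the diameter of $\GC$, with the weights now acting as resistances.
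\end{abstract}

\maketitle

\section{Introduction}

Since the work of Erd\H{o}s and R\'enyi \cite{ER}, the random graph $\cG(n,p)$ has been the basic example of a mean-field phase transition. Write $p=(1+\epsilon)/n$ and let $\GC$ be the largest component. In the \emph{critical window} $\epsilon=O(n^{-1/3})$ its size has order $n^{2/3}$. In the \emph{emerging supercritical phase}, where $\epsilon\to0$ and $\epsilon^3n\to\infty$, it is a giant component with $(2+o(1))\epsilon n$ vertices with high probability (w.h.p.); see \cite{Bol,Luc}.

For fixed $\epsilon>0$, Berestycki, Lubetzky, Peres and Sly \cite{BLPS} showed that random walk on $\GC$ mixes much faster from a typical vertex than from the worst one. They also showed that it then mixes abruptly, which is the \emph{cutoff phenomenon}. To our knowledge, in the emerging phase neither cutoff nor the order of the mixing time from a typical vertex had been established. We prove that cutoff occurs throughout this phase, and we find its location.

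Let $(X_t)$ be the continuous-time simple random walk on a connected graph, with jump rate $1$ and stationary law $\pi$. For a starting vertex $v$ put
\[
d_v(t)=\|\bP_v(X_t\in\cdot)-\pi\|_{\mathrm{TV}},\qquad \tmix^{(v)}(\delta)=\inf\{t:d_v(t)\le\delta\}.
\]
Let $\sB$ be the infinite rooted tree in which every vertex has two children, and give its edges i.i.d.\ $\Exp(1)$ resistances. Let $R$ be the effective resistance from the root to infinity, let $\ell\sim\Exp(1)$ be independent of $R$, and set
\begin{equation}\label{eq-kappa}
\fm=\E\,\frac1{\ell+R},\qquad \kappa=\frac2{\fm^2}.
\end{equation}

\begin{maintheorem}\label{main1}
Let $p=(1+\epsilon)/n$ with $\epsilon\to0$ and $\epsilon^3n\to\infty$, and let $v$ be a uniformly chosen vertex of $\GC$. For every fixed $0<\delta<1$, w.h.p.\ the walk on $\GC$ satisfies
\[
\tmix^{(v)}(\delta)=\frac{\kappa+o(1)}{\epsilon^3}\log(\epsilon^3n).
\]
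\end{maintheorem}

The same argument applies to the \emph{2-core} $\TC$, the largest subgraph of $\GC$ with minimum degree at least $2$. It also shows how far the walk has travelled at each time.

\begin{maintheorem}\label{main2}
Let $p$ be as in Theorem~\ref{main1}, and fix $0<\delta<1$ and $a>0$. W.h.p., the walk on $\TC$ from a uniformly chosen vertex $v$ of $\TC$ satisfies
\begin{equation}\label{eq-core}
\tmix^{(v)}(\delta)=\frac{\kappa+o(1)}{\epsilon^2}\log(\epsilon^3n).
\end{equation}
W.h.p., the walk on $\GC$ from a uniformly chosen vertex satisfies, at time $t=a\epsilon^{-3}\log(\epsilon^3n)$,
\begin{equation}\label{eq-dist}
\dist_{\GC}(X_0,X_t)=\frac{\min(a/3,\,1)+o(1)}{\epsilon}\log(\epsilon^3n).
\end{equation}
\end{maintheorem}

Most earlier results on mixing in $\GC$ concern the worst starting vertex. For fixed $\epsilon>0$ the mixing time has order $\log^2n$, by Fountoulakis and Reed \cite{FR} and Benjamini, Kozma and Wormald \cite{BKW}. In the critical window it has order $n$, by Nachmias and Peres \cite{NP}, and after rescaling it converges in law \cite{CHK}. Ding, Lubetzky and Peres \cite{DLP} found the order $\epsilon^{-3}\log^2(\epsilon^3n)$ in the emerging phase. Theorem~\ref{main1} shows that a typical start saves a factor of $\log(\epsilon^3n)$. For the cover time of the emerging giant see \cite{FPT}, and for meeting and coalescence times on $\GC$ see \cite{KPT}.

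The closest result to ours is that of \cite{BLPS}. For fixed $\epsilon$ it places the cutoff at $(\nu\mathbf d)^{-1}\log n$, where $\nu$ and $\mathbf d$ are the speed and the dimension of harmonic measure on a Poisson--Galton--Watson tree \cite{LPP}. That paper also contains the counterpart of \eqref{eq-dist} for fixed $\epsilon$. Its estimates do not cover $\epsilon\to0$. In our range the walk needs order $\epsilon^{-3}$ steps to gain one unit of entropy, while the entropy it must gain, $\log(\epsilon^3n)$, may diverge arbitrarily slowly.

\begin{remark*}
We prove in Lemma~\ref{lem-constant} that $3<\kappa<9/2$. Hence \eqref{eq-dist} shows that the distance from the origin saturates strictly before the walk mixes. A numerical solution of the differential equation in that lemma suggests $\kappa\approx3.4$; this value is not certified and is not used. We do not determine the width of the cutoff window.
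\end{remark*}

Our starting point is the idea behind the computation of the diameter of $\GC$ by Ding, Kim, Lubetzky and Peres \cite{DKLP2}. By their structure theorem \cite{DKLP1}, $\GC$ may be built from an almost cubic random multigraph, the \emph{kernel}, by subdividing edges and attaching trees. After rescaling, the subdivided edges have nearly i.i.d.\ $\Exp(1)$ lengths. In \cite{DKLP2} these are passage times. We treat them as resistances and proceed in three steps.
\begin{enumerate}[\indent 1.]
\item We compute the entropy of the walk on the universal cover of the weighted kernel. The memoryless property of the weights gives the closed form \eqref{eq-kappa}.
\item We show that the walk on the kernel hits every large set once this entropy exceeds the logarithm of the number of kernel vertices.
\item We return to $\GC$ by a time change. There is no uniform spectral gap, so we use a Poincar\'e inequality that holds on most of the graph.
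\end{enumerate}
Several ingredients adapt known ideas. Locating cutoff by the entropy on a covering tree follows \cite{BLPS,BL}. Measuring entropy by the Green distance follows \cite{BHM}. Revealing the graph along trajectories is used as in \cite{BCS}, and the passage from hitting to mixing is a variant of the one in \cite{BHP}.

Section~\ref{sec-prelim} collects standard facts. Section~\ref{sec-kernel} treats the weighted kernel. The cutoff results are proved in Section~\ref{sec-giant}, and \eqref{eq-dist} is proved in Section~\ref{sec-dist}.

\section{Preliminaries and notation}\label{sec-prelim}

A \emph{network} is a connected multigraph with a resistance $r_e>0$ on each edge and a mass $M(x)>0$ at each vertex. Its walk crosses each directed edge $e$ leaving $x$ at rate $1/(r_eM(x))$. Simple random walk is the case $r\equiv1$, $M=\deg$. We write $\cL$ for the generator, $P_t$ for the semigroup and $T_A$ for the hitting time of $A$. The \emph{energy} of a function is $\cD(f)=\sum_e(\nabla_ef)^2/r_e$, summed over undirected edges.

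On a finite network the stationary law $\pi$ is proportional to $M$, and the Dirichlet form is $\cE=\cD/\sum_xM(x)$. The following facts are immediate from the spectral theorem. If $|g|\le1$, then
\begin{equation}\label{eq-smooth}
\cE(P_tg)\le t^{-1},\qquad \cE(\cL P_tg)\le t^{-3}.
\end{equation}
If $\pi(gf)^2\le b\,\cE(f)$ for all $f$, then
\begin{equation}\label{eq-var}
\bE_\pi\Big(\int_0^tg(X_u)\,du\Big)^2\le2bt.
\end{equation}
If $\pi(f^2)\le b\,\cE(f)$ for all $f$ vanishing on $A$, then
\begin{equation}\label{eq-hit}
\bP_\pi(T_A>t)\le e^{-t/b}.
\end{equation}

Given masses $M'$ on a set $W$ of vertices, let $\Theta(t)=\int_0^t(\one_WM'/M)(X_u)\,du$. The walk evaluated at the right-continuous inverse of $\Theta$ is its \emph{trace} on $W$. The trace is the walk of a network on $W$ with masses $M'$, in which the energy of $f$ is the least value of $\cD$ over extensions of $f$. See \cite{AF,LP} for this and for the laws of electrical networks. We write $\bar f_W=|W|^{-1}\sum_{x\in W}f(x)$.

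In the \emph{configuration model}, each vertex $x$ has $d_x$ half-edges and all half-edges are paired uniformly at random. The pairs may be revealed in any adapted order. We use $\P,\E$ for the random network, which we call the environment, and $\bP,\bE$ for the walk in a given environment. The notation $Y_n=\Op(y_n)$ means that $Y_n/y_n$ is tight.

We will show that countably many statistics of the environment are tight or converge in probability. By Skorokhod's theorem, every subsequence has a further subsequence along which the environments can be coupled so that all these statistics converge almost surely. To prove that another statistic converges in probability, we may therefore treat the environments as a deterministic sequence. Along it, $\Op$ becomes $O$, and events that hold w.h.p.\ hold eventually. We call this \emph{fixing the environment}.

\section{Random kernels with exponential resistances}\label{sec-kernel}

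Let $\K$ be given by the configuration model on $N\to\infty$ vertices, with
\begin{equation}\label{eq-degrees}
3\le d_x\le\log N,\qquad \sum_{x:\,d_x>3}d_x^2=o(N).
\end{equation}
Give the edges i.i.d.\ resistances $\ell_e$. Their law may depend on $N$, but it converges weakly to $\Exp(1)$ and satisfies
\begin{equation}\label{eq-lengths}
\E\ell_e=1,\qquad \P(\ell_e\le r)\le r,\qquad \P(\ell_e>r)\le e^{1-r}\qquad(r>0).
\end{equation}
All masses equal $1$. Let $(Z_s)$ be the walk of this network. In this section $\bP$ without a subscript means that $Z_0$ is uniform, so that $Z$ is stationary. Let $\dist_\K$ be the first passage distance for the lengths $\ell_e$, and put
\[
h=\tfrac32\fm^2,\qquad s_*=h^{-1}\log N.
\]

\begin{theorem}\label{thm-kernel}
Fix $0<\delta<1$. The following limits hold in probability.
\begin{enumerate}[\rm(a)]
\item There are sets $B_x\subset V(\K)$ with $\max_x|B_x|/N\to0$ and
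\[
\bP\big(Z_u\in B_{Z_0}\text{ for all }u\le(1-\delta)s_*\big)\to1.
\]
\item $\displaystyle\frac1N\sum_x\max_{|A|\ge N/2}\bP_x\big(T_A>(1+\delta)s_*\big)\to0$.
\item With $\bP$-probability tending to $1$, for all $u\le\delta^{-1}\log N$,
\[
\min(u,\log N)-\delta\log N\le\dist_\K(Z_0,Z_u)\le u+\delta\log N.
\]
\end{enumerate}
\end{theorem}

\subsection{The limiting tree}
Let $\ell,R$ be as in \eqref{eq-kappa} and put $\sC=1/(\ell+R)$. Primes denote independent copies. The flow on $\sB$ that splits equally at every vertex has expected energy $1$, so $R<\infty$ a.s. By the parallel law, $1/R$ has the law of $\sC+\sC'$. The use of the Laplace transform below follows Curien and Le Gall \cite{CLG}, who treated the conductance of a different random tree.

\begin{lemma}\label{lem-constant}
The function $\psi(\lambda)=\E e^{-\lambda\sC}$ satisfies $\lambda\psi''=\psi-\psi^2$. Moreover $3<\kappa<9/2$, and
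\begin{equation}\label{eq-identities}
\E\,\frac{\log(1+\ell/R)}{R+\ell+R'}=\frac{\fm^2}2,\qquad \E\,\frac{\ell}{R+\ell+R'}=\frac13.
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell_1,\ell_2$ be the resistances at the root of $\sB$. Then
\[
\sC\le(\ell R)^{-1/2}\le\ell^{-1/2}(\ell_1^{-1/2}+\ell_2^{-1/2}),
\]
so $0<\fm<\infty$. Apply the identity $\E w(\ell)-w(0)=\E w'(\ell)$ to $w(x)=e^{-\lambda/(x+R)}$ and average over $R$. This gives $\psi-\psi^2=\lambda\psi''$. Dividing by $\lambda$ and letting $\lambda\downarrow0$ gives $\E\sC^2=\fm$. Now multiply the equation by $\psi'$ and integrate by parts over $(0,\infty)$. Since $\lambda\psi'(\lambda)^2$ vanishes at both ends,
\begin{equation}\label{eq-third}
\E\,\frac{\sC\sC'}{\sC+\sC'}=\int_0^\infty\psi'(\lambda)^2\,d\lambda=\frac13.
\end{equation}
The inequality $\sC\sC'/(\sC+\sC')\le(\sC+\sC')/4$ gives $\fm>2/3$. By Cauchy--Schwarz,
\[
\fm^4=(\E\,\sC\sC')^2<\tfrac13\,\E[\sC\sC'(\sC+\sC')]=\tfrac23\fm^2.
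\]
Both inequalities are strict because $\sC$ is not constant. Thus $3<\kappa<9/2$.

For any $w\ge0$ we have $\E\int_0^\ell w(x,\ell-x)\,dx=\E w(\ell,\ell')$. Writing $\ell=\int_0^\ell dx$, we see that the second expectation in \eqref{eq-identities} equals $\E(R+\ell+R'+\ell')^{-1}$, which is \eqref{eq-third}. Writing $\log(1+\ell/R)=\int_0^\ell dx/(R+x)$, we see that the first equals
\[
\E\Big[\sC\cdot\frac{\sC\sC'}{\sC+\sC'}\Big]=\frac12\,\E\,\sC\sC'=\frac{\fm^2}2,
\]
where we symmetrized in $\sC$ and $\sC'$.
\end{proof}

\subsection{The geometry of the weighted kernel}
First moment bounds and \eqref{eq-lengths} show that w.h.p.\ $N^{-2}\le\ell_e\le2\log N$ for all $e$. Since $\E\min(1/\ell_e,N^2)\le1+2\log N$, they also give, for fixed $\delta>0$,
\begin{equation}\label{eq-basic}
\sum_e\frac1{\ell_e}=\Op(N\log N),\qquad \#\{e:\ell_e<N^{-\delta}\}=\Op(N^{1-\delta}).
\end{equation}

\begin{lemma}\label{lem-poincare}
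For every $\eta>0$ there is a constant $C$ such that w.h.p.\ some $W\subset V(\K)$ with $|W|\ge(1-\eta)N$ satisfies
\[
\sum_{x\in W}(f(x)-\bar f_W)^2\le C\,\cD(f)\qquad\text{for all }f.
\]
\end{lemma}

\begin{proof}
Let $d(S)$ be the sum of the degrees in $S$, and let $D=d(V(\K))$. There is an absolute $\alpha>0$ such that w.h.p.\ $e(S,S^c)\ge\alpha d(S)$ whenever $d(S)\le D/2$; see \cite[Lemma 5.3]{BKW} or \cite[Lemma 3.5]{DKLP1}. Given a small $\beta>0$, choose $K$ so that w.h.p.\ at most $\beta D$ edges have $\ell_e>K$. Let $e'(\cdot,\cdot)$ count only the edges with $\ell_e\le K$.

Let $S$ be a maximal set, possibly empty, with $d(S)\le D/2$ and $e'(S,S^c)\le\frac\alpha2d(S)$. Expansion gives $d(S)\le2\beta D/\alpha$. Hence $W=S^c$ has at least $(1-\eta)N$ vertices when $\beta$ is small. Let $U\subset W$ be nonempty with $d(U)\le d(W)/2$. If $d(U\cup S)\le D/2$, then maximality of $S$ gives $e'(U,W\setminus U)\ge\frac\alpha2d(U)$. Otherwise $d(U)\ge D/4$, and for small $\beta$,
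\[
e'(U,W\setminus U)\ge\alpha d(U)-\beta D-d(S)\ge\tfrac\alpha2d(U).
\]
Cheeger's inequality now bounds $\sum_W(f-\bar f_W)^2$ by a constant times $\sum_{\ell_e\le K}(\nabla_ef)^2\le K\cD(f)$.
\end{proof}

Combining this with \eqref{eq-smooth}, we get for all $|g|\le1$ that
\begin{equation}\label{eq-weakmix}
\var_\pi(P_sg)\le C/s+4\eta.
\end{equation}

Let $\T$ be the universal cover of $\K$, with the lifted resistances, and let $\tZ$ be the lift of $Z$. Let $\vec E$ be the set of the $(3+o(1))N$ directed edges of $\K$, and write $\bar e$ for the reversal of $e$. We identify $e\in\vec E$ with any one of its lifts $(a,b)$. Deleting this lift splits $\T$ into trees $\T_e^-\ni a$ and $\T_e^+\ni b$. Let $R_e$ and $R_e^{(k)}$ be the effective resistances in $\T_e^-$ from $a$ to infinity and to depth $k$. Define $R^{(k)}$ in $\sB$ in the same way. Since all degrees are at least $3$, we have $R_e\le\max_{e'}\ell_{e'}$.

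The walk on $\T$ started at $a$ hits $b$ with probability $R_e/(R_e+\ell_e)$. So if we put
\[
\Phi(e)=\log(1+\ell_e/R_e)
\]
and let $\Phi(x,y)$ be the sum of $\Phi$ along the directed path from $x$ to $y$ in $\T$, then
\begin{equation}\label{eq-green}
\bP_x(\tZ\text{ hits }y)=e^{-\Phi(x,y)}.
\end{equation}

\begin{lemma}\label{lem-local}
For each $k$, the empirical law of $(\ell_e,R_e,R_{\bar e},R_e^{(k)},R_{\bar e}^{(k)})$ over $e\in\vec E$ converges weakly, in probability, to the law of $(\ell,R,R',R^{(k)},R'^{(k)})$. Furthermore,
\begin{equation}\label{eq-moment}
\sum_{e\in\vec E}\big(\Phi(e)/\ell_e\big)^{3/2}=\Op(N).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq-degrees}, for fixed $j$ all but $o(N)$ edges w.h.p.\ have a depth-$j$ neighborhood in $\K$ that is a cubic tree. The resistances are i.i.d., so the empirical law of the weighted neighborhoods converges in probability. For the first claim it remains to show that, for a uniform $e$ and each $\delta>0$,
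\begin{equation}\label{eq-truncate}
\lim_{j\to\infty}\limsup_{N\to\infty}\P(R_e-R_e^{(j)}>\delta)=0.
\end{equation}

Consider the unit current flow from $a$ to depth $j$ in $\T_e^-$. Let $\theta_j$ be the largest current entering a vertex at depth $j$. Let $\ell_j^*$ be the maximum of $1$ and all resistances up to depth $j$. Extend the flow to infinity by equal splitting. Condition on $\K$, on $e$, and on the resistances up to depth $j$. Every resistance then has conditional mean at most $\ell_j^*$, so the added energy has conditional mean at most $\ell_j^*\theta_j$. By Thomson's principle,
\[
\P(R_e-R_e^{(j)}>\delta)\le\E\min(1,\ell_j^*\theta_j/\delta).
\]
As $N\to\infty$, the right side converges to the same expression for $\sB$.

In $\sB$, the current into a vertex $y$ at depth $j$ is at most the probability that the walk from the root hits $y$. This is at most $\prod_{i\le j}(1+\ell_i\sC_i)^{-1}$, where $\ell_i$ is the $i$th resistance on the way to $y$ and $\sC_i$ is the conductance of its sibling branch. These variables are independent. Choose $q$ with $\E(1+\ell\sC)^{-q}\le1/4$. Then $\E\theta_j^q\le2^{-j}$. Also $\P(\ell_j^*>j)\le2^{j+1}e^{-j}$. This proves \eqref{eq-truncate}.

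For \eqref{eq-moment}, use $\log(1+x)\le\sqrt x$ and $1/R_e\le\sum_{e'}1/\ell_{e'}$, where $e'\ne e$ runs over the directed edges with the same tail as $e$. These give
\[
(\Phi(e)/\ell_e)^{3/2}\le\sum_{e'}(\ell_e\ell_{e'})^{-3/4}.
\]
Since $\E\ell_e^{-3/4}\le4$, the terms with $e'\ne\bar e$ have total mean $O(\sum d_x^2)=O(N)$. The terms with $e'=\bar e$ come from loops. There are $\Op(1)$ loops, and w.h.p.\ each has resistance at least $1/\log N$.
\end{proof}

Set $J=\lceil\log^3N\rceil$. By stationarity and \eqref{eq-basic}, the expected number of jumps of $Z$ in time $O(\log N)$ is $\Op(\log^2N)=o(J)$.

\begin{lemma}\label{lem-cycles}
Run two independent copies of $Z$ from the same uniform vertex, for $J$ jumps each. Let $\Gamma$ be the subgraph formed by the edges they cross. Then
\[
\bP(\Gamma\text{ is not a tree})=\Op(N^{-1}\log^9N).
\]
For fixed $0<\delta<1$, w.h.p.\ $\Gamma$ contains every simple path of $\K$ that has both ends in $\Gamma$ and length at most $(1-\delta)\log N$.
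\end{lemma}

\begin{proof}
Whenever a walk first visits a vertex, pair its unpaired half-edges and sample the new resistances. This determines the law of the next jump. There are $O(J\log N)$ pairings, and the discovered vertices carry $O(J\log^2N)$ half-edges. So the probability that some pairing hits a discovered vertex is $O(J^2\log^3N/N)$. If none does, the revealed graph $\Gamma'\supset\Gamma$ is a tree. Markov's inequality gives the first claim.

Suppose $\Gamma'$ is a tree. A simple path with both ends in $\Gamma$ that is not contained in $\Gamma$ must have a subpath of unrevealed edges with both ends in $\Gamma'$ and interior outside $\Gamma'$. We count such subpaths with $k\le N$ edges. There are $O(\log^{10}N)$ choices for the first and last half-edges. The average of $d_x(d_x-1)$ is $6+o(1)$. By Maclaurin's inequality, the interior vertices and their half-edges can be chosen in at most
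\[
(6+o(1))^{k-1}\prod_{i<k}(N-i+1)
\]
ways. The $i$th pairing has probability at most $(3N-o(N)-2i)^{-1}$. This is at most $2/N$, and also at most $[(3-o(1))(N-i+1)]^{-1}$. Hence the expected number of subpaths is $O(N^{-1}\log^{10}N)(2+o(1))^k$, with $o(1)$ uniform in $k$.

Each of them has length at most $(1-\delta)\log N$ with probability at most
\[
N^{(1+\delta)(1-\delta)}\big(\E e^{-(1+\delta)\ell_e}\big)^k=N^{1-\delta^2}(2+\delta+o(1))^{-k}.
\]
Summing over $k$ gives $O(N^{-\delta^2}\log^{10}N)=o(1)$.
\end{proof}

\subsection{Entropy and speed on the universal cover}
For the rest of this section we fix the environment. Write $\ell(x,y)$ for the length of the path from $x$ to $y$ in $\T$.

\begin{lemma}\label{lem-lln}
Let $(\varphi,h_\varphi)$ be either $(\Phi,h)$ or $(\ell,1)$. For any $s=s(N)\to\infty$,
\[
\frac1s\sup_{u\le s}\big|\varphi(\tZ_0,\tZ_u)-h_\varphi u\big|\to0\quad\text{in $\bP$-probability.}
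\]
\end{lemma}

\begin{proof}
In both cases $\varphi(\cdot,\cdot)$ satisfies the triangle inequality, and $\varphi(e)/\ell_e$ satisfies the bound \eqref{eq-moment}.

\smallskip\noindent\emph{Step 1: the mean.}
Write $\varphi(\tZ_0,\tZ_s)$ as the sum, over the jump times $u\le s$, of $\varphi(\tZ_{u-},\tZ_s)-\varphi(\tZ_u,\tZ_s)$. A jump along $e=(a,b)$ contributes $\varphi(e)$ if $\tZ_s\in\T_e^+$, and $-\varphi(\bar e)$ otherwise. Jumps along $e\in\vec E$ occur at mean rate $1/(N\ell_e)$. Let $\chi$ be the indicator of $\T_e^+$, and in this step let $P_u$, $\cL$ and $\cD$ refer to $\T$. Collecting the coefficient of $\varphi(e)$ from $e$ and $\bar e$, we get
\begin{equation}\label{eq-mean}
\bE\varphi(\tZ_0,\tZ_s)=\frac1N\sum_{e\in\vec E}\varphi(e)\int_0^sj_e(u)\,du,\qquad j_e(u)=\frac{P_u\chi(b)-P_u\chi(a)}{\ell_e}.
\end{equation}

The operator $\cL$ is bounded and self-adjoint on $L^2(\T)$, and $\cL\chi$ has finite support. If $f\in\chi+L^2(\T)$, then $P_uf\in\chi+L^2(\T)$ and
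\[
\frac{d}{du}\cD(P_uf)=-2\|P_u\cL f\|^2\le0.
\]
Since $\cL\chi=(\one_a-\one_b)/\ell_e$, we have $j_e'(u)=-\langle\cL\chi,P_u\cL\chi\rangle=-\|P_{u/2}\cL\chi\|^2$. Also $j_e(0)=\cD(\chi)=1/\ell_e$. Therefore
\[
j_e(u)=\cD(P_{u/2}\chi),
\]
and $j_e$ is nonincreasing.

Put $c_e=(R_e+\ell_e+R_{\bar e})^{-1}$ and $c_e^{(k)}=(R^{(k)}_e+\ell_e+R^{(k)}_{\bar e})^{-1}$. By the Dirichlet principle and the series law, $c_e^{(k)}$ is the least energy of a function $f$ that agrees with $\chi$ at depth $k$ and beyond on both sides of $e$. Likewise, $c_e$ is the infimum of $\cD$ over $\chi+L^2(\T)$. The minimizer $f$ takes values in $[0,1]$, so $\|\chi-f\|^2\le n_k(e)$, the number of vertices at depth less than $k$. The spectral theorem gives $\cD(P_{u/2}(\chi-f))\le\|\chi-f\|^2/u$. The triangle inequality for $\cD^{1/2}$ then yields
\[
c_e\le j_e(u)\le\min\Big\{\frac1{\ell_e},\ \Big(\sqrt{c_e^{(k)}}+\sqrt{n_k(e)/u}\Big)^2\Big\}.
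\]

For all but $o(N)$ edges, $n_k(e)\le2^{k+1}$. The quantities $\varphi(e)/\ell_e$ are uniformly integrable over $e\in\vec E$. Hence Lemma~\ref{lem-local} and \eqref{eq-identities} give $N^{-1}\sum_e\varphi(e)c_e\to h_\varphi$. The upper bound on $j_e(u)$ gives the same limit when we let $N\to\infty$, then $u\to\infty$, and then $k\to\infty$. By \eqref{eq-mean} and the monotonicity of $j_e$,
\begin{equation}\label{eq-twomeans}
\liminf_{N\to\infty}\frac{\bE\varphi(\tZ_0,\tZ_s)}s\ge h_\varphi,\qquad \limsup_{r\to\infty}\limsup_{N\to\infty}\frac{\bE\varphi(\tZ_0,\tZ_r)}r\le h_\varphi.
\end{equation}

\smallskip\noindent\emph{Step 2: uniform integrability.}
Let $V_r$ be the sum of $\varphi(e)$ over all jumps up to time $r$, so that $\varphi(\tZ_0,\tZ_r)\le V_r$. Call $e$ \emph{regular} if its tail has degree $3$ and both $\varphi(e)$ and $\varphi(e)/\ell_e$ are at most $M$. The part of $V_r$ coming from regular edges has jumps at most $M$, and its compensator grows at rate at most $3M$. So its second moment is $O(M^2r^2)$ for $r\ge1$. The other part has mean $(r/N)\sum\varphi(e)/\ell_e$, summed over the irregular edges. By Lemma~\ref{lem-local} and H\"older's inequality, this is an arbitrarily small multiple of $r$ for large $M$ and $N$. Therefore
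\begin{equation}\label{eq-ui}
\lim_{K\to\infty}\limsup_{N\to\infty}\sup_{r\ge1}\bE\big[V_r/r\,;\,V_r/r>K\big]=0.
\end{equation}

\smallskip\noindent\emph{Step 3: concentration.}
Fix $r\ge1$ and $K$, and let $\zeta_i=\varphi(\tZ_{(i-1)r},\tZ_{ir})$. By the Markov property and \eqref{eq-weakmix}, for $i'>i+1$,
\[
|\Cov(\zeta_i\wedge K,\zeta_{i'}\wedge K)|\le K^2\Big(\frac C{(i'-i-1)r}+4\eta\Big)^{1/2}.
\]
Since $\eta$ is arbitrary, the average of $\zeta_i\wedge K$ over $i\le s/r$ has variance tending to $0$. By \eqref{eq-ui}, the average of $\zeta_i-\bE\zeta_1$ tends to $0$ in $L^1$. The triangle inequality bounds $\varphi(\tZ_0,\tZ_s)$ by $\sum_{i\le s/r}\zeta_i$ plus a term of mean $O(r)$. Letting $r\to\infty$ in the second part of \eqref{eq-twomeans}, we obtain
\[
\bE\big(\varphi(\tZ_0,\tZ_s)/s-h_\varphi\big)^+\to0.
\]
With the first part of \eqref{eq-twomeans}, this shows that $\varphi(\tZ_0,\tZ_s)/s\to h_\varphi$ in $L^1$.

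Finally, apply this at the times $is/k$ for $1\le i\le k$, with $k$ fixed. Between consecutive such times, the triangle inequality bounds the error by the increment of $V$. Some increment exceeds $\delta s$ with probability at most $k\,\bP(V_{s/k}>\delta s)$. By \eqref{eq-ui}, for each $\delta>0$ this is arbitrarily small when $k$ and then $N$ are large.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm-kernel}}]
(a) Fix a lift of $x$, and call it $x$ as well. Consider a vertex $y\in\T$ such that $\Phi(x,y)\le(1-\delta/2)\log N$ and the last edge $e$ on the path from $x$ to $y$ has $\ell_e\ge N^{-\delta/4}$. By \eqref{eq-green}, the walk from $x$ hits $y$ and then stays in $\T_e^+$ forever with probability
\[
e^{-\Phi(x,y)}\frac{\ell_e}{\ell_e+R_{\bar e}}\ge\frac{N^{-1+\delta/4}}{3\log N}.
\]
These events are disjoint for distinct $y$ at the same number of edges from $x$. So there are at most $3JN^{1-\delta/4}\log N$ such $y$ within $J$ edges of $x$. Let $B_x$ consist of $x$, the projections of these vertices, and the endpoints of all edges with $\ell_e<N^{-\delta/4}$. By \eqref{eq-basic}, $\max_x|B_x|=o(N)$.

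With probability $1-o(1)$ the walk makes at most $J$ jumps by time $(1-\delta)s_*$. By Lemma~\ref{lem-lln}, it also has $\Phi(\tZ_0,\tZ_u)\le(1-\delta/2)\log N$ up to that time. It then stays in $B_{Z_0}$.

(b) Let $s_1=(1+\delta/2)s_*$ and $s_2=\delta s_*/4$. Let $F$ be the event that there are at most $J$ jumps by time $s_1$, and put $q_x(y)=\bP_x(Z_{s_1}=y,\,F)$. We claim that with probability $1-o(1)$,
\begin{equation}\label{eq-spread}
F\text{ holds and }q_{Z_0}(Z_{s_1})\le N^{-1}\log^{10}N.
\end{equation}
Given $Z$, the quantity $q_{Z_0}(Z_{s_1})$ is the probability that an independent walk $Z'$ from $Z_0$ satisfies $F$ and $Z'_{s_1}=Z_{s_1}$. Lift both walks from the same point of $\T$. The case where the lifts end at the same vertex contributes at most $e^{-\Phi(\tZ_0,\tZ_{s_1})}$. By Lemma~\ref{lem-lln}, this is at most $1/N$ with probability $1-o(1)$. In the other case, if $Z$ also satisfies $F$, the graph $\Gamma$ of Lemma~\ref{lem-cycles} is not a tree. So this contribution, restricted to $F$, has mean $O(N^{-1}\log^9N)$. Markov's inequality proves \eqref{eq-spread}.

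Take $W$ and $C$ from Lemma~\ref{lem-poincare} with $\eta\le1/4$, and let $|A|\ge N/2$. If $f$ vanishes on $A\cap W$, then $\frac N4\bar f_W^2\le\sum_W(f-\bar f_W)^2$, and hence $\sum_Wf^2\le5C\cD(f)$. By \eqref{eq-hit}, the trace of $Z$ on $W$ with unit masses, started uniformly, avoids $A$ for time $s_2$ with probability at most $e^{-s_2/(5C)}$.

Let $G$ be the event that \eqref{eq-spread} holds, that $Z_{s_1}\in W$, and that $Z$ spends time at least $s_2$ in $W$ during $[s_1,s_1+2s_2]$. By stationarity and Markov's inequality, $\bP(G^c)\le3\eta+o(1)$. The event $G$ does not depend on $A$. By the Markov property at time $s_1$, for every $x$ and $A$,
\[
\bP_x\big(G,\ T_A>(1+\delta)s_*\big)\le e^{-s_2/(5C)}\log^{10}N=o(1).
\]
Since $\eta$ is arbitrary, (b) follows.

(c) We always have $\dist_\K(Z_0,Z_u)\le\ell(\tZ_0,\tZ_u)$. By Lemma~\ref{lem-cycles}, with probability $1-o(1)$ we also have
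\[
\dist_\K(Z_0,Z_u)\ge\min\{\ell(\tZ_0,\tZ_u),\,(1-\delta)\log N\}
\]
during the first $J$ jumps. Now apply Lemma~\ref{lem-lln} with $\varphi=\ell$.
\end{proof}

\section{Cutoff on the young giant component}\label{sec-giant}

We use the following description of $\GC$.

\begin{theorem}[{\cite[Theorem 2]{DKLP1}}]\label{thm-structure}
Let $p=(1+\epsilon)/n$ with $\epsilon\to0$ and $\epsilon^3n\to\infty$. Define $\mu<1$ by $\mu e^{-\mu}=(1+\epsilon)e^{-(1+\epsilon)}$, and construct $\tGC$ as follows.
\begin{enumerate}[\rm1.]
\item Let $\Lambda$ be normal with mean $1+\epsilon-\mu$ and variance $1/(\epsilon n)$. Let $D_1,\dots,D_n$ be i.i.d.\ $\mathrm{Poisson}(\Lambda)$, conditioned on $\sum_iD_i\one_{\{D_i\ge3\}}$ being even. Let $\K$ be given by the configuration model whose degrees are those $D_i$ that are at least $3$.
\item Subdivide each edge $e$ into a path of length $L_e$, where the $L_e$ are i.i.d.\ geometric with mean $1/(1-\mu)$.
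\item At each vertex attach an independent Galton--Watson tree with $\mathrm{Poisson}(\mu)$ offspring.
\end{enumerate}
Every graph property that holds w.h.p.\ for $\tGC$ holds w.h.p.\ for $\GC$.
\end{theorem}

\subsection{From the kernel to the component}
Put $\gamma=1-\mu=(1+o(1))\epsilon$. W.h.p.\ $\Lambda=(2+o(1))\epsilon$, and $\K$ has $N=(\frac43+o(1))\epsilon^3n$ vertices. Given such a $\Lambda$, the sum in \eqref{eq-degrees} has mean $O(\epsilon^4n)$, and the number of degrees at least $k\ge3$ has mean $O(\epsilon^3n/k!)$. So \eqref{eq-degrees} holds w.h.p., and we condition on the degrees. The variables $\ell_e=\gamma L_e$ satisfy \eqref{eq-lengths} and converge in law to $\Exp(1)$. Thus Section~\ref{sec-kernel} applies.

We treat the two graphs together. Let $H$ be $\tGC$, with $\sigma=1/\gamma$, or its 2-core, with $\sigma=1$. Put
\[
\tau=\sigma/\gamma^2,\qquad \vol=2|E(H)|.
\]
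From now on $X$, $\pi$, $P_t$ and $\cE$ refer to simple random walk on $H$. For $x\in V(\K)$, let $Q_x$ consist of $x$ and all components of $H-V(\K)$ adjacent to $x$. Each vertex of $H$ lies in one or two of these sets. Let $\rho_x(y)$ be the distance from $x$ to $y$ within $Q_x$.

\begin{lemma}\label{lem-cells}
W.h.p.\ $\vol=(2+o(1))|V(H)|=(3+o(1))N\sigma/\gamma$. Moreover,
\[
\sum_x\pi(Q_x)^2=\Op(1/N),\qquad \sum_x\sum_{y\in Q_x}\pi(y)\rho_x(y)=\Op(1/\gamma).
\]
\end{lemma}

\begin{proof}
The tree at a vertex of the 2-core has mean size $\sigma$, and the second moment of its size is at most $\sigma^2/\gamma$. The sum of the depths of its vertices has mean at most $\sigma/\gamma$. (If $H$ is the 2-core, the tree is a single vertex.) Also $\E L_e=1/\gamma$ and $\E L_e^2\le2/\gamma^2$. Hence $|V(H)|$ has mean $(\frac32+o(1))N\sigma/\gamma$ and variance $O(N\sigma^2/\gamma^2)$. Since $|E(H)|-|V(H)|=O(N)$, the first claim follows.

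The degrees in $Q_x$ sum to $2|Q_x|+d_x-2$, and $\E|Q_x|^2=O(d_x^2\sigma^2/\gamma^2)$. For $y$ in a tree attached to the interior of the path replacing $e$, the distance $\rho_x(y)$ is at most $L_e$ plus the depth of $y$. In any rooted tree, the sum of the depths weighted by degrees is at most twice the sum of the depths. So $\E\sum_{y\in Q_x}\deg(y)\rho_x(y)=O(d_x\sigma/\gamma^2)$. Sum over $x$ and apply Markov's inequality.
\end{proof}

We again fix the environment.

\begin{lemma}\label{lem-poincareH}
For every $0<\eta<1/4$ there are a constant $C$ and sets $W\subset V(\K)$ and $U\subset V(H)$, with $|W|\ge(1-\eta)N$ and $\pi(U)\ge1-\eta$, such that for all $f$,
\begin{equation}\label{eq-poincareH}
\frac1N\sum_{x\in W}(f(x)-\bar f_W)^2+\sum_{y\in U}\pi(y)(f(y)-\bar f_W)^2\le C\tau\,\cE(f).
\end{equation}
\end{lemma}

\begin{proof}
Take $W$ from Lemma~\ref{lem-poincare} with a small parameter $\eta'\le\eta$. Cauchy--Schwarz along each subdivided edge gives
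\[
\sum_{e\in E(\K)}\frac{(\nabla_ef)^2}{\ell_e}\le\frac{\vol}\gamma\,\cE(f)=(3+o(1))N\tau\,\cE(f).
\]
This bounds the first sum in \eqref{eq-poincareH}.

Let $U$ be the set of $y$ for which some $x=x(y)\in W$ satisfies $y\in Q_x$, $\pi(Q_x)\le K/N$ and $\rho_x(y)\le K/\gamma$. By Lemma~\ref{lem-cells}, $\pi(U^c)=O(\sqrt{\eta'}+1/K)$. This is at most $\eta$ for suitable $\eta'$ and $K$. For $y\in U$, the quantity $(f(y)-f(x(y)))^2$ is at most $K/\gamma$ times the energy of $f$ on the edges inside $Q_{x(y)}$. Each edge lies inside at most two of the sets $Q_x$. Thus
\[
\sum_{y\in U}\pi(y)\big(f(y)-f(x(y))\big)^2\le\frac{2K^2\vol}{N\gamma}\,\cE(f)=O(K^2\tau)\,\cE(f).
\]
Finally, $\sum_U\pi(y)(f(x(y))-\bar f_W)^2$ is at most $K$ times the first sum in \eqref{eq-poincareH}.
\end{proof}

Consider the trace of $X$ on $V(\K)$ with all masses equal to $\gamma$. Its clock is
\[
\Theta(t)=\gamma\int_0^t\frac{\one_{V(\K)}(X_u)}{\deg(X_u)}\,du.
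\]
The trees do not affect the trace, and each path reduces to a resistance $L_e$. So the trace moves along $e$ at rate $1/(\gamma L_e)=1/\ell_e$, and it is exactly the walk $Z$ of Section~\ref{sec-kernel}. The vertex $Z_{\Theta(t)}$ is the first kernel vertex that $X$ occupies at or after time $t$. In particular,
\begin{equation}\label{eq-incell}
X_t\in Q_{Z_{\Theta(t)}}\qquad\text{for all }t\ge0.
\end{equation}
It follows that $\bP_\pi(Z_0=x)\le\pi(Q_x)$. By Lemma~\ref{lem-cells} and Cauchy--Schwarz, every $g:V(\K)\to[0,1]$ satisfies
\begin{equation}\label{eq-transfer}
\bE_\pi\,g(Z_0)\le\sum_x\pi(Q_x)g(x)=O\Big(\Big(\frac1N\sum_xg(x)\Big)^{1/2}\Big).
\end{equation}
So Theorem~\ref{thm-kernel} remains valid when $Z_0$ has its law under $\bP_\pi$.

\begin{lemma}\label{lem-clock}
If $t/\tau\to\infty$, then $3\tau\Theta(t)/t\to1$ in $\bP_\pi$-probability.
\end{lemma}

\begin{proof}
Take $W$ and $U$ from Lemma~\ref{lem-poincareH}, and define three probability densities with respect to $\pi$:
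\[
g_0=\frac{\vol\cdot\one_{V(\K)}}{N\deg},\qquad g_1=\frac{\vol\cdot\one_W}{|W|\deg},\qquad g_2=\frac{\one_U}{\pi(U)}.
\]
Then $\pi(|g_0-g_1|)\le2\eta$ and $\pi(|g_2-1|)\le2\eta$. By \eqref{eq-poincareH},
\[
\pi((g_1-g_2)f)^2=\big(\bar f_W-\pi(f\mid U)\big)^2\le2C\tau\,\cE(f).
\]
Stationarity and \eqref{eq-var} now give
\[
\bE_\pi\Big|\frac1t\int_0^tg_0(X_u)\,du-1\Big|\le4\eta+2\sqrt{C\tau/t}.
\]
Here $\eta$ is arbitrary. Also $\Theta(t)=(\gamma N/\vol)\int_0^tg_0(X_u)\,du$, and $\gamma N/\vol=(1+o(1))/(3\tau)$.
\end{proof}

\subsection{The mixing time}
The next lemma is analogous to the characterization of mixing by hitting times in \cite{BHP}. It needs only \eqref{eq-poincareH} in place of a spectral gap, and its target sets lie in the kernel.

\begin{lemma}\label{lem-hitmix}
For every $0<\eta<1/4$ there is a constant $C'$ such that, for all $v\in V(H)$ and $t\ge0$,
\[
d_v(t+C'\tau)\le3\eta+\max_{A\subset V(\K),\ |A|\ge N/2}\bP_v(T_A>t).
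\]
\end{lemma}

\begin{proof}
Take $C,W,U$ from Lemma~\ref{lem-poincareH} and put $s=16C\tau/\eta^2$. Fix $S\subset V(H)$. Let $f_u=P_u\one_S$, and let $m_u$ be the average of $f_u$ over $W$. By \eqref{eq-poincareH} and \eqref{eq-smooth}, for $u\ge s$,
\[
|\pi(S)-m_u|=|\pi(f_u-m_u)|\le\sqrt{C\tau/u}+\eta\le2\eta.
\]
Since $f_u(x)-m_u\to0$ as $u\to\infty$, we have
\[
M(x):=\sup_{u\ge s}|f_u(x)-m_u|\le\int_s^\infty|\cL f_u(x)-m_u'|\,du,
\]
where $m_u'$ is the average of $\cL f_u$ over $W$. Apply Minkowski's inequality, then \eqref{eq-poincareH} to $\cL f_u$, and then \eqref{eq-smooth}. This gives
\[
\Big(\frac1N\sum_{x\in W}M(x)^2\Big)^{1/2}\le\int_s^\infty\sqrt{C\tau}\,u^{-3/2}\,du=\frac\eta2.
\]
So the set $A=\{x\in W:M(x)\le\eta\}$ has at least $|W|-N/4\ge N/2$ elements. For all $x\in A$ and $u\ge s$ we have $|f_u(x)-\pi(S)|\le3\eta$. The strong Markov property at $T_A$ yields
\[
|\bP_v(X_{t+s}\in S)-\pi(S)|\le3\eta+\bP_v(T_A>t).\qedhere
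\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main1} and of \eqref{eq-core}}]
Fix a small $\delta>0$ and let
\[
t_*=3\tau s_*=\kappa\tau\log N.
\]
This is $(\kappa+o(1))\epsilon^{-3}\log(\epsilon^3n)$ for $\tGC$, and $(\kappa+o(1))\epsilon^{-2}\log(\epsilon^3n)$ for its 2-core.

For the upper bound take $t=(1+2\delta)t_*$, and let $g(x)$ be the maximum in Theorem~\ref{thm-kernel}(b). If $\Theta(t)>(1+\delta)s_*$ and $Z$ hits $A$ by time $(1+\delta)s_*$, then $X$ hits $A$ by time $t$. Therefore
\[
\sum_v\pi(v)\max_{|A|\ge N/2}\bP_v(T_A>t)\le\bP_\pi\big(\Theta(t)\le(1+\delta)s_*\big)+\bE_\pi\,g(Z_0).
\]
The right side tends to $0$, by Lemma~\ref{lem-clock}, Theorem~\ref{thm-kernel}(b) and \eqref{eq-transfer}. Since $\tau=o(t_*)$ and $\eta$ is arbitrary, Lemma~\ref{lem-hitmix} gives
\[
\sum_v\pi(v)\,d_v((1+3\delta)t_*)\to0.
\]

For the lower bound take $t=(1-2\delta)t_*$. For $v\in V(H)$, let $S_v$ be the union of the sets $Q_y$ over all $y\in B_x$ and the one or two vertices $x$ with $v\in Q_x$. By Theorem~\ref{thm-kernel}(a) and the second bound in \eqref{eq-transfer}, $\max_v\pi(S_v)\to0$. With $\bP_\pi$-probability $1-o(1)$ we have $\Theta(t)\le(1-\delta)s_*$ and $Z_{\Theta(t)}\in B_{Z_0}$. On this event, \eqref{eq-incell} gives $X_t\in S_{X_0}$. Hence
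\[
\sum_v\pi(v)\,d_v((1-2\delta)t_*)\to1.
\]

By Lemma~\ref{lem-cells}, the uniform law on $V(H)$ is at most $3\pi$. So for all but $o(|V(H)|)$ vertices $v$, the nonincreasing function $d_v$ falls from $1-o(1)$ to $o(1)$ between the times $(1-2\delta)t_*$ and $(1+3\delta)t_*$. After replacing $t_*$ by its asymptotic value in terms of $\epsilon$ and $n$, this is a property of the graph alone. Theorem~\ref{thm-structure} transfers it to $\GC$ and $\TC$. Since $\delta$ is arbitrary, the proof is complete.
\end{proof}

\section{Distances along the walk}\label{sec-dist}

We need one more input, from the analysis of first passage percolation on the kernel in \cite{DKLP2}. It combines Theorem~3.2 and Lemmas~3.3 and~3.4 of that paper, as extended to the degrees of $\K$ in its Section~5.1.

\begin{lemma}[\cite{DKLP2}]\label{lem-fpp}
Give the edges of the kernel $\K$ of Theorem~\ref{thm-structure} i.i.d.\ $\Exp(1)$ lengths. Let $r_x$ be the least radius at which the ball around $x$ has at least $2\sqrt{3N\log N}$ vertices. W.h.p., $r_x\le(\frac12+o(1))\log N$ for all but $o(N)$ vertices $x$, and any two vertices $x,y$ are joined by a path of length at most $r_x+r_y$ with $O(\log N)$ edges.
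\end{lemma}

We may realize $L_e$ as $\lceil\xi_e/\log(1/\mu)\rceil$ with $\xi_e\sim\Exp(1)$, and then $\ell_e\le\xi_e+\gamma$. So w.h.p.\ there is a set $Y$ of $(1-o(1))N$ kernel vertices such that
\begin{equation}\label{eq-typical}
\dist_\K(x,y)\le(1+o(1))\log N\qquad\text{for all }x,y\in Y.
\end{equation}

\begin{proof}[\textbf{Proof of \eqref{eq-dist}}]
Take $H=\tGC$, fix the environment, and start $X$ from $\pi$. By Lemma~\ref{lem-clock}, $\Theta(t)=(a/3+o(1))\log N$ in probability. Theorem~\ref{thm-kernel}(c) and \eqref{eq-transfer} then show that, with probability $1-o(1)$,
\[
\min(a/3,1)-o(1)\le\frac{\dist_\K(Z_0,Z_{\Theta(t)})}{\log N}\le a/3+o(1).
\]
By stationarity of $X$, the vertices $Z_0$ and $Z_{\Theta(t)}$ have the same law. By \eqref{eq-transfer}, both lie in $Y$ with probability $1-o(1)$. So \eqref{eq-typical} improves the upper bound to $\min(a/3,1)+o(1)$.

Distances in $H$ between kernel vertices equal $\gamma^{-1}\dist_\K$. By \eqref{eq-incell} and Lemma~\ref{lem-cells}, both $\dist_H(X_0,Z_0)$ and $\dist_H(X_t,Z_{\Theta(t)})$ have mean $O(1/\gamma)$. This proves \eqref{eq-dist} for $\tGC$ with a stationary start. The uniform law is at most $3\pi$, so it also holds with a uniform start. Theorem~\ref{thm-structure} transfers it to $\GC$.
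\end{proof}

\end{document}
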